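\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{1-Concordance of 2-knots.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A concordance of 2-knots is an $n$-concordance if no component of a regular level set has genus greater than $n$. Twist spun knots represent infinitely many 0-concordance classes. We show that all of them are 1-concordant to the unknot. More generally, for $n\geq 1$, a 2-knot is $n$-concordant to the unknot as soon as it bounds some oriented 3-manifold in $B^5$ whose level sets have total genus at most $n$. We deduce that every 2-knot is 1-concordant to the unknot in a connected sum of copies of $S^2\times S^2$, which is false for 0-concordance.
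\end{abstract}

\maketitle

\section{Introduction}

Kervaire \cite{Ke} showed that every 2-knot in $S^4$ is concordant to the unknot. Melvin \cite{Me} measured the complexity of a concordance by its level sets: it is an \emph{$n$-concordance} if each component of each regular level set has genus at most $n$. A knot is \emph{$n$-slice} if it is $n$-concordant to the unknot. Melvin proved that Gluck twists on 0-slice knots are standard, and asked whether all 2-knots are 0-slice \cite[Problem 1.105]{Ki}. Sunukjian \cite{S2} showed that they are not. Dai--Miller \cite{DM} and Joseph \cite{J} then found infinite linearly independent families of 0-concordance classes. The infinite families of 2-knots in these three papers are built from twist spun knots.

This leaves the levels $n\geq 1$, where no obstruction is known, and where one would like to know whether a single $n$ works for all knots. A knot that can be unknotted by attaching $n$ tubes is $n$-slice, but this bound is not uniform even for twist spun knots. For example, the Alexander module of the 2-twist spin of the pretzel knot $P(3,\dots,3)$ with $2r+1$ strands needs $2r$ generators, and each tube adds only one relation. We find the optimal uniform bound.

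\begin{theorem}\label{twist}
Every twist spun knot is 1-slice.
\end{theorem}

Connected sums of 1-slice knots are 1-slice, since one can split the summands apart and cap them off separately. So all of the families just mentioned become trivial at the next level of Melvin's filtration.

Theorem \ref{twist} comes from a form of Kervaire's theorem that keeps control of the level sets. The \emph{total genus} of a closed oriented surface is the sum of the genera of its components.

\begin{theorem}\label{main}
Let $n\geq 1$. Suppose that a 2-knot $K$ bounds a compact oriented 3-manifold $Y\subset B^5$ on which the radial function is Morse, and that every regular level set of $Y$ has total genus at most $n$. Then $K$ is $n$-slice.
\end{theorem}

There is no hypothesis on the topology of $Y$ or on the knot group. Kervaire's argument turns $Y$ into a ball by ambient surgery, but gives no bound on the level sets afterwards.

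The same method determines the best uniform bound once the ambient manifold is stabilized. Place $K$ in a ball in a 4-manifold $X$, and call it \emph{$n$-slice in $X$} if it is $n$-concordant in $X\times I$ to a sphere bounding a 3-ball.

\begin{theorem}\label{stable}
Every 2-knot is 1-slice in $\#_k S^2\times S^2$ for all sufficiently large $k$. The 2-twist spun trefoil is not 0-slice in $\#_k S^2\times S^2$ for any $k$.
\end{theorem}

We do not decide whether every 2-knot is 1-slice in $S^4$ itself. Theorem \ref{stable} shows that an obstruction would have to be destroyed by stabilization, in contrast with the case $n=0$. By Theorem \ref{main}, it would also have to obstruct bounding 3-manifolds of arbitrary topology.

How can one build a concordance whose level sets stay simple? The key is that only the genus of each component is restricted. We show that a tube attached to a surface can be moved to any other position, at the price of shedding thin tori (Section 3). The tori are carried along until the surface has been unknotted, and then all of them can be capped off (Section 5). Section 4 recalls what we need about unknotted surfaces.

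The calculus of tubes is due to Hosokawa--Kawauchi \cite{HK} and Boyle \cite{B}, and passing a tube through a sheet of a surface is Ogasa's ribbon move \cite{O}. Unknotting twist spun knots one crossing at a time goes back to work on their unknotting numbers \cite{Sa,JKRS}. The largest genus in a sequence of stabilizations and destabilizations is studied in \cite{JZ,Si}. The negative half of Theorem \ref{stable} adapts Joseph's argument \cite{J}. The new step is the exchange of tubes for tori inside a concordance.

\section{Basics about level sets and tubes.}

Everything is smooth and oriented. A \emph{link} is a closed, nonempty, possibly disconnected surface in $S^4$. A connected surface is \emph{unknotted} if it bounds a handlebody. Unknotted surfaces of the same genus are isotopic, and their complements have fundamental group $\Z$ \cite{HK}.

\subsection{Tubes}

A \emph{handle} on a link $L$ is an embedded $h=D^1\times D^2$ meeting $L$ exactly in its \emph{feet} $\partial D^1\times D^2$. Replacing the feet by the \emph{tube} $D^1\times\partial D^2$ gives a link $L+h$. We always require that $L+h$ inherit an orientation from $L$. The circle $\{0\}\times\partial D^2$ is the \emph{waist} of the tube.

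Consider a 3-manifold in $S^4\times I$ with Morse height function. At a critical point of index 0, the level set acquires a small unknotted sphere. At a critical point of index 1 it acquires a tube. Critical points of index 3 and 2 reverse these operations. Conversely, any sequence of these operations and isotopies traces out such a 3-manifold.

Write $G(L)=\pi_1(S^4-L)$. Choose paths from the base point to two points of $L$, and let $x_1,x_2\in G(L)$ be the corresponding positive meridians. The core of a handle with feet at these points then has a \emph{class} $c\in G(L)$. We use the following standard facts; see \cite{B} or \cite[Section 2]{JKRS}.

\begin{enumerate}
\item[(T1)] Up to isotopy, a handle with the given feet is determined by its class, and $c$ may be replaced by $x_1^{i}c\,x_2^{j}$. The feet may be slid along $L$.
\item[(T2)] Loops that miss $h$ define a surjection $G(L)\to G(L+h)$, whose kernel is normally generated by $x_1^{-1}c\,x_2c^{-1}$.
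\end{enumerate}

Both facts remain true in the complement of a neighborhood of finitely many circles, because circles have codimension three. We also need the analogue of (T1) for solid tori.

\begin{enumerate}
\item[(T3)] A finite union of disjoint solid tori $S^1\times D^2$ in $S^4-L$ is determined, up to ambient isotopy fixing $L$, by the free homotopy classes of the cores.
\end{enumerate}

Indeed, homotopic 1-manifolds in a 4-manifold are isotopic. A thin solid torus with a given core is specified by a unit normal vector field along the core, and any two such fields are homotopic since $\pi_1(S^2)=0$.

\subsection{Twist spun knots}

Let $\kappa$ be a knotted arc in $B^3$ joining the poles. Zeeman's $m$-twist spin \cite{Z} is
\[
(S^4,S_m(\kappa))=S^1\times(B^3,\kappa)\ \cup\ D^2\times(S^2,\partial\kappa),
\]
where the gluing rotates $S^2$ about the poles $m$ times as one goes around $S^1$. The same formula produces a link from the union of an arc and some circles. Each circle gives a torus.

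\begin{prop}\label{spun}
Every twist spun knot satisfies the hypothesis of Theorem \ref{main} with $n=1$.
\end{prop}

\begin{proof}
The arc $\kappa$ can be unknotted by crossing changes and isotopies rel endpoints, and the twist spin of a trivial arc is unknotted. A crossing change consists of two oriented band moves. The first passes to the oriented resolution of the crossing, which is an arc together with one circle. The second passes from the resolution to the opposite crossing.

Take the product of the trace of these moves with $S^1$, and glue in $D^2\times\partial\kappa\times I$. This gives a cobordism from $S_m(\kappa)$ to the unknot. Its height function has one critical circle for each band move. On one side of that circle the level set is a sphere, and on the other side it is a sphere together with a torus.

A small perturbation replaces each critical circle by a critical point of index 1 and one of index 2. The level set between them is obtained from either neighboring level set by attaching one tube. One of these neighbors is a sphere, so this level set is a torus. Thus all regular level sets have total genus at most one. Finally, cap off the unknot by a 3-ball with one critical point.
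\end{proof}

The 3-manifold just constructed is far from being a ball. The work lies in correcting this without raising the genus.

\section{Motivation: moving a tube}

Suppose that we attach a handle of class $c$ to a 2-knot, and try to complete a concordance with a single 2-handle. The attaching circle must be dual to the waist. So $c$ must become a power of the meridian in the group of the resulting torus, which is a strong restriction. We avoid it by allowing extra tori, which need not be capped off until much later.

A \emph{state} is a pair $(M,\V)$, where $M\subset S^4$ is a connected surface and $\V$ is a finite, possibly empty, union of disjoint solid tori in $S^4-M$. We require the core of each solid torus to have linking number zero with $M$. The link of the state is $M\cup\partial\V$.

A \emph{step} from $(M,\V)$ to a state $(M',\V\cup V)$ is a sequence of the following operations, performed in the complement of $\V$.
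\begin{enumerate}
\item Isotope $M$.
\item Cut a tube whose waist bounds a disk in $M$. This splits off a sphere $U$.
\item Attach a tube to $U$, turning it into $\partial V$, with the waist of the tube a meridian of the solid torus $V$.
\item Isotope the remaining component to $M'$ in the complement of $\partial V$.
\end{enumerate}
Every link that occurs during a step consists of a surface of the same genus as $M$, some tori, and at most one additional sphere.

Write $M\to M'$ if every state $(M,\V)$ can be carried to some state $(M',\V')$ by steps and ambient isotopies. This relation is transitive, and it holds whenever $M$ and $M'$ are isotopic.

\begin{prop}\label{onetube}
Let $h$ and $h'$ be handles on a link $L$, and suppose that $L+h$ and $L+h'$ are connected. Then $L+h\to L+h'$.
\end{prop}

\begin{proof}
Let $(L+h,\V)$ be a state. By the surjectivity in (T2), and by (T3), we can isotope $\V$ in the complement of $L+h$ so that it is thin and misses the solid handle $h$. From now on we work outside a neighborhood of $\V$, which does not affect fundamental groups. The cores of $\V$ have linking number zero with $L$. Hence they have linking number zero with every surface obtained from $L$ by attaching handles that miss them.

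Either $L$ is connected, or it has two components and both handles join them. After sliding feet, we may therefore assume that $h$ and $h'$ have the same feet, with classes $c,c'\in G=G(L)$. The meridians $x_1$ and $x_2$ generate $H_1(S^4-L)$, so by (T1) we may also assume that
\[
c'c^{-1}\in[G,G].
\]

Let $N$ be the kernel of the homomorphism $G\to\Z$ given by linking number with $L$, and write $[x,b]=xbx^{-1}b^{-1}$. We claim that every element of $[G,G]$ is a product of commutators $[x,b]$, where $x$ is a positive meridian and $b\in N$. The set of these commutators is closed under conjugation. It is closed under inversion because $[x,b]^{-1}=[bxb^{-1},b^{-1}]$. So their products form a normal subgroup. Meridians generate $G$, so the image of $N$ is central in the quotient by this subgroup. Since $G/N$ is cyclic, that quotient is abelian, and the claim follows.

By induction on the number of factors, it is enough to perform one step in the case
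\[
c'=[x,b]\,c .
\]
Let $D$ be a small 3-ball near the base point, disjoint from $L$, and put $U=\partial D$. Then $G(L\cup U)=G*\langle y\rangle$, where $y$ is a positive meridian of $U$. Choose three disjoint handles on $L\cup U$.
\begin{itemize}
\item The handle $\tau$ joins $U$ to $L$ along the path that defines $x$, and misses the interior of $D$. It imposes the relation $y=x$.
\item The handle $\eta$ has both feet on $U$, follows a loop representing $b$, and misses the interior of $D$. It imposes the relation $[y,b]=1$. The union $V=D\cup\eta$ is a solid torus with core $b$, and the waist of $\eta$ is a meridian of $V$.
\item The handle $k$ has the same feet as $h$, and has class
\[
e=[x,b]\,[y,b]^{-1}\,c\ \in\ G*\langle y\rangle .
\]
\end{itemize}
The handle $k$ is allowed to pass through $D$. We now compute its class in two ways.

First attach $\tau$. The surface $(L\cup U)+\tau$ is isotopic to $L$ across the 3-ball $D\cup\tau$. On fundamental groups, this isotopy is the identity on $G$ and sends $y$ to $x$, so it sends $e$ to $c$. By (T1),
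\[
(L\cup U)+\tau+k \quad\text{is isotopic to}\quad L+h .
\]
This isotopy is operation (1) of the step. The waist of $\tau$ bounds a disk in this surface, since $\tau$ is the only handle attached to $U$. Cutting $\tau$ is operation (2), and it leaves $(L+k)\cup U$. Attaching $\eta$ is operation (3), and it gives $(L+k)\cup\partial V$.

Now regard $k$ as a handle on $L\cup\partial V$. By (T2),
\[
G(L\cup\partial V)=\bigl(G*\langle y\rangle\bigr)\big/\langle\!\langle [y,b]\rangle\!\rangle ,
\]
and in this group $e=[x,b]\,c=c'$. By (T1), we can isotope $k$ in the complement of $L\cup\partial V$ to a handle that misses $V$ and has class $c'\in G$. This is operation (4), and the resulting component is isotopic to $L+h'$. The core of $V$ has linking number zero with it, because $b\in N$. So we have reached a state.
\end{proof}

A \emph{completion} of a link $L$ is a connected surface of genus $n$ obtained by attaching disjoint handles to $L$. Here $n$ is fixed. If $L$ has $r$ components and total genus $g\leq n$, then completions exist, and each of them uses exactly $(r-1)+(n-g)$ handles.

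\begin{cor}\label{completions}
If $M$ and $M'$ are completions of the same link $L$, then $M\to M'$.
\end{cor}

\begin{proof}
Let $H$ and $H'$ be the two sets of handles, isotoped so that they are all disjoint. We replace the members of $H$ by members of $H'$ one at a time, keeping the surface connected.

Take $h\in H\setminus H'$, and let $L_0$ be the result of attaching $H\setminus\{h\}$ to $L$. If $L_0$ is connected, let $h'$ be any member of $H'\setminus H$. Otherwise $L_0$ has two components. Since $M'$ is connected, some $h'\in H'$ joins them, and this $h'$ does not belong to $H$. In both cases $L_0+h\to L_0+h'$ by Proposition \ref{onetube}. Replace $h$ by $h'$ and repeat.
\end{proof}

\section{Background on unknotted surfaces}

Let $M\subset S^4$ be a connected surface. Its \emph{Seifert framing} is the normal framing for which all pushed-off curves have linking number zero with $M$. A simple closed curve $\alpha\subset M$ is framed in $S^4$ by its normal in $M$ together with the Seifert framing. This identifies a neighborhood of $\alpha$ in the pair $(S^4,M)$ with $(S^1\times B^3,S^1\times B^1)$.

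There are two isotopy classes of framed circles in $S^4$. Set $q(\alpha)=0$ if $\alpha$ is in the class of the 0-framed unknot in $S^3\subset S^4$, and $q(\alpha)=1$ otherwise. This defines the Rochlin form $q\colon H_1(M;\Z/2)\to\Z/2$, which satisfies $q(u+v)=q(u)+q(v)+u\cdot v$.

\begin{prop}[Montesinos \cite{Mo} for the torus, Hirose \cite{H} in general]\label{hirose}
An orientation-preserving diffeomorphism of an unknotted surface extends to an orientation-preserving diffeomorphism of $S^4$ if and only if it preserves $q$.
\end{prop}

Let $T\subset S^3\subset S^4$ be the standard torus, and let $a$ and $b$ be meridians of the two solid tori that it bounds in $S^3$. Then $q(a)=q(b)=0$. Write $T_n$ for the connected sum of $n$ copies of $T$, with curves $a_i,b_i$. For a 2-knot $K$, the surface $K\#T_n$ is obtained from $K$ by attaching $n$ small tubes with waists $a_i$. The curves $b_i$ bound disjoint compressing disks, and compressing along these also returns $K$.

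\begin{lemma}\label{standard}
Let $M$ be unknotted of genus $n$. Let $\alpha_1,\dots,\alpha_n\subset M$ be disjoint simple closed curves with connected complement and with $q(\alpha_i)=0$. Then some orientation-preserving diffeomorphism of $S^4$ takes $M$ to $T_n$ and each $\alpha_i$ to $a_i$.
\end{lemma}

\begin{proof}
Extend the $\alpha_i$ to a geometric symplectic basis $\{\alpha_i,\beta_i\}$. A Dehn twist along $\alpha_i$ changes $q(\beta_i)$ by $q(\alpha_i)+1=1$, so we can arrange that $q(\beta_i)=0$ for all $i$. A diffeomorphism $M\to T_n$ taking this basis to $\{a_i,b_i\}$ then preserves $q$, and Proposition \ref{hirose} applies.
\end{proof}

By \emph{surgery on the pair} along $\alpha\subset M$ we mean replacing the neighborhood $(S^1\times B^3,S^1\times B^1)$ above by $(B^2\times S^2,B^2\times S^0)$.

\begin{lemma}\label{surgery}
Surgery on the pair $(S^4,T)$ along $a$ gives $S^2\times S^2$, together with a sphere that bounds a 3-ball. Consequently, surgery on $(S^4,F\#T)$ along $a$ gives $S^2\times S^2$ with the surface $F$ lying in a ball.
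\end{lemma}

\begin{proof}
The ambient manifold is obtained by surgery on a circle with $q=0$, so it is $S^2\times S^2$. Let $W\subset S^3$ be the solid torus bounded by $T$ in which $b$ bounds a disk. It meets $S^1\times B^3$ in the product of $S^1$ with a half-disk. Replace this part of $W$ by the product of $B^2$ with the corresponding semicircle in $S^2$. The result is bounded by the new sphere. It is a solid torus with a 2-handle attached along a longitude, and so it is a 3-ball. The second statement follows by taking a connected sum of pairs.
\end{proof}

\section{Proofs of Theorems 1, 2 and 3}

We first cap off the tori produced in Section 3.

\begin{prop}\label{cap}
Suppose that $M\to M'$, where $M'$ is unknotted and both surfaces have genus $n$. Then there is a concordance $C\subset S^4\times I$ from $M$ to an unknotted surface, in which every regular level set is one surface of genus $n$ together with spheres and tori.

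Given a union $\alpha$ of disjoint simple closed curves on $M$, we can also arrange that $C\cap(\nu\times I)=(M\cap\nu)\times I$ for a tubular neighborhood $\nu$ of $\alpha$ in $S^4$, and that some diffeomorphism $C\cong M\times I$ is the identity on this set.
\end{prop}

\begin{proof}
Start from the state $(M,\emptyset)$ and pass to a state $(M',\V)$. Since $G(M')=\Z$ and the cores of $\V$ have linking number zero with $M'$, these cores are null-homotopic in $S^4-M'$. By (T3), we can isotope the components of $\V$ to standard solid tori in disjoint small balls. Compress the boundary of each one along a disk bounded by a longitude. This gives a split unknotted sphere, which we cap off. Let $C$ be the trace of the whole process. Its level sets are as stated.

Operation (2) of a step cuts along a circle that bounds a disk. Its effect on the trace is to remove an open ball from the product $M\times I$, creating a boundary sphere $U$. The part of $C$ that grows out of $U$ is obtained from $U\times I$ by attaching a 1-handle, a 2-handle and a 3-handle. The belt circle of the 1-handle is a meridian of the corresponding solid torus, and the attaching circle of the 2-handle is a longitude. These two handles cancel, so this part of $C$ is a 3-ball. Hence $C\cong M\times I$.

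For the last statement, carry $\alpha$ along with the component that continues $M$. Before each operation (2), slide it within that component off the disk that is about to be cut away. This gives annuli in $C$ which meet every level in a copy of $\alpha$, avoid the critical points and the balls above, and are vertical for a suitable product structure on $C$. Near these annuli, $C$ is the trace of an isotopy. By the isotopy extension theorem, a level-preserving diffeomorphism of $S^4\times I$, equal to the identity at the initial level, makes that isotopy constant.
\end{proof}

The next statement contains Theorem \ref{main} and the positive half of Theorem \ref{stable}.

\begin{prop}\label{trade}
Suppose that $K$ satisfies the hypothesis of Theorem \ref{main} for some $n$, and let $1\leq m\leq n$. Then $K$ is $m$-slice in $\#_{n-m}S^2\times S^2$.
\end{prop}

\begin{proof}
Discard the closed components of $Y$. The regular level sets above the lowest critical point then form a sequence of nonempty links $L_0=K,L_1,\dots,L_s$, each of total genus at most $n$, with $L_s$ an unknotted sphere. Consecutive links differ by isotopy and one critical point.

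Consecutive links have a common completion, up to isotopy. If one of them is obtained from the other by attaching a handle $h$, take a completion of the former whose handles miss $h$. If one of them is obtained from the other by adding a small unknotted sphere, complete the latter and join the sphere to it by a short tube; this does not change the isotopy class.

The surface $K\#T_n$ is a completion of $L_0$, and $T_n$ is a completion of $L_s$. Applying Corollary \ref{completions} to each $L_j$ in turn gives
\[
K\#T_n\to T_n .
\]
Let $C$ be the concordance given by Proposition \ref{cap} for $\alpha=a_1\cup\dots\cup a_n$, and let $M_1$ be its unknotted end.

Push $a_i$ off $K\#T_n$ using the Seifert framing, and keep the push-off constant in $\nu\times I$. It remains disjoint from $C$. Each end of the complement of $C$ includes by an isomorphism on $H_1$, so the push-off also has linking number zero with $M_1$. Thus $a_i$ is the same framed circle at the two ends, and $q(a_i)=0$ on $M_1$. The curves $a_i$ have connected complement in $M_1$, because they do in $K\#T_n$. By Lemma \ref{standard},
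\[
(S^4,M_1,a_1,\dots,a_n)\cong(S^4,T_n,a_1,\dots,a_n).
\]

Since $C$ is a product in $\nu\times I$, we can perform surgery on the pair along $a_{m+1},\dots,a_n$ in every level at once. By Lemma \ref{surgery}, the ambient manifold becomes $X\times I$ with $X=\#_{n-m}S^2\times S^2$. The concordance becomes a concordance $C'$ from $K\#T_m$, lying in a ball in $X$, to a surface $M_1'$ such that
\[
(X,M_1',a_1,\dots,a_m)\cong(X,T_m,a_1,\dots,a_m).
\]
Every regular level set of $C'$ is a surface of genus $m$ together with spheres and tori.

Precede $C'$ by the cobordism that attaches $m$ small tubes to $K$, with waists $a_1,\dots,a_m$. Follow it by the cobordism that compresses $M_1'$ along the disks corresponding to $b_1,\dots,b_m$ under the last diffeomorphism. The final sphere bounds a 3-ball in $X$. The $i$-th compressing circle meets $a_i$ once and misses the other $a_j$, so the $m$ 2-handles cancel the $m$ 1-handles. The composite is therefore a concordance, and no component of a regular level set has genus greater than $m$.
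\end{proof}

\begin{proof}[Proof of Theorems \ref{twist} and \ref{main}]
Theorem \ref{main} is the case $m=n$ of Proposition \ref{trade}. Theorem \ref{twist} follows from it and Proposition \ref{spun}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Push a Seifert hypersurface for $K$ into $B^5$ so that the radial function is Morse. The hypothesis of Theorem \ref{main} then holds for all sufficiently large $n$. Proposition \ref{trade} with $m=1$ shows that $K$ is 1-slice in $\#_{n-1}S^2\times S^2$.

Now let $K$ be the 2-twist spun trefoil. It is fibered with fiber a punctured lens space $L(3,1)$ \cite{Z}, so its Alexander module $A(K)$ is $\Z/3$ as a group. This is unchanged when $K$ is placed in $X=\#_kS^2\times S^2$. Suppose that $K$ is 0-slice in $X$. By \cite{S1} (see also \cite{DM,J}), there is a sphere $R\subset X$ that can be reached both from $K$ and from the unknot by concordances with critical points of index 0 and 1 only.

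Consider such a concordance from a sphere $J$ to $R$. Its exterior is built from the exterior of $J$ with equal numbers of 1-handles and 2-handles. It is also built from the exterior of $R$ with 3-handles and 4-handles, so its Alexander module is $A(R)$. Over $\Z[t^{\pm1}]$, its chain complex relative to the exterior of $J$ is given by a square matrix $B(t)$. The integral relative homology vanishes, so $\det B(1)=\pm1$. In particular $B(t)$ is injective, and there is an exact sequence
\[
0\to A(J)\to A(R)\to\operatorname{coker}B(t)\to 0 .
\]
Taking $J=K$ shows that $A(R)$ has an element of order three. Taking $J$ to be the unknot shows that $A(R)=\operatorname{coker}B(t)$ for one such matrix. But $B(t)$ remains injective modulo 3, so its cokernel has no element of order three. This is a contradiction.
\end{proof}

The method also applies to surfaces of higher genus. Recall that a \emph{ribbon surface} is a connected surface obtained by attaching tubes to a trivial link of spheres.

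\begin{cor}
Any two ribbon surfaces of genus $g$ in $S^4$ are joined by a concordance in which every regular level set is one surface of genus $g$ together with spheres and tori.
\end{cor}

\begin{proof}
A ribbon surface and the unknotted surface of the same genus are completions of the same trivial link. Apply Corollary \ref{completions} and Proposition \ref{cap} to each of the two given surfaces.
\end{proof}

The tori cannot be omitted, since ribbon tori represent infinitely many 0-concordance classes \cite{J}.

\begin{remark}
Suppose that $K$ can be unknotted by a sequence of stabilizations and destabilizations in which the genus never exceeds $n\geq1$. The trace of the sequence satisfies the hypothesis of Theorem \ref{main}, so $K$ is $n$-slice. Thus Singh's stabilization distance \cite{Si} from $K$ to the unknot bounds the position of $K$ in Melvin's filtration. For disks in $B^4$ with a common boundary, the corresponding distance can be arbitrarily large \cite{G}. This suggests that a uniform bound for all 2-knots, if there is one, will depend on the fact that the surface is closed.
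\end{remark}

\end{document}
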